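\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{xexample}[theorem]{Example}
\newenvironment{example}{\begin{xexample}}{\hfill$\triangle$\end{xexample}}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Largest norm of the KFP semigroup]{The largest possible norm of the Kramers--Fokker--Planck semigroup}
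\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp bound, valid at all times, for the norm of the semigroup generated by the Kramers--Fokker--Planck operator with an arbitrary smooth potential in any dimension. The bound involves only the friction and the spectral gap, truncated at half the friction, and it is the exact norm of the quadratic model with that gap. We deduce a kinetic Lichnerowicz theorem: for every friction, a strongly convex potential returns to equilibrium at least at the rate of the harmonic potential with the same convexity constant, and from critical damping onward the two norms compare at every time. The method is to regard a singular vector of the semigroup as the solution of a twisted boundary value problem in time, and to test this problem with a multiplier taken from the quadratic model.
\end{abstract}

\maketitle

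\section{Introduction}

We study the Kramers--Fokker--Planck operator
\begin{equation}\label{eq_def_K}
	K = v\cdot\nabla_x - \nabla V(x)\cdot\nabla_v + \gamma(-\Delta_v + v\cdot\nabla_v),
\end{equation}
with friction $\gamma > 0$ and a real potential $V \in C^\infty(\R^n)$, acting on $L^2(\mu)$ for
\[
	d\mu = (2\pi)^{-n/2}e^{-V(x)-|v|^2/2}\,dx\,dv.
\]
Let $\cH$ be the orthogonal complement of the constants if $\mu$ is finite, and let $\cH = L^2(\mu)$ otherwise. Spectra and operator norms are always taken in $\cH$, so that $\|e^{-tK}\|$ measures the return to equilibrium. Introductions to this operator may be found in \cite{Helffer_Nier, Villani}.

The spectrum of a non-self-adjoint operator usually says little about the norm of its semigroup, and exact values of such norms are rare. They are known for quadratic operators: see \cite{Viola} for the non-self-adjoint harmonic oscillator and elliptic operators in any dimension, and \cite{Gadat_Miclo, Aleman_Viola, BenSaid_Nier_Viola, Arnold_Schmeiser_Signorello} for Fokker--Planck models. For other potentials one has estimates $\|e^{-tK}\| \leq Ce^{-ct}$, as in \cite{Herau_Nier, Villani, DMS, Cao_Lu_Wang}, under assumptions on the derivatives of $V$ and with a rate $c$ generally below the spectral gap. At low temperature the true rate is obtained in \cite{HHS_return}, with a constant depending on $V$.

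Our aim is to show that the exact norm of the quadratic model is an upper bound for every potential. For $z \in [0,\gamma/2]$, put
\begin{equation}\label{eq_def_N}
	\cN_z(t) = e^{-\gamma t/2}\left(\sqrt{1+A}+\sqrt{A}\right), \qquad A = \left(\frac{\gamma\sinh \nu t}{2\nu}\right)^2, \quad \nu = \frac{\gamma}{2}-z,
\end{equation}
with $A = (\gamma t/2)^2$ when $\nu = 0$. Define the truncated spectral gap
\begin{equation}\label{eq_def_gap}
	\lambda = \min\left\{\inf \Re\Spec K,\ \gamma/2\right\},
\end{equation}
where $\inf\emptyset = +\infty$.

\begin{theorem}\label{thm_main}
Let $K$ be as in \eqref{eq_def_K}, for any $n \geq 1$, $\gamma > 0$, and $V \in C^\infty(\R^n;\R)$. Then
\begin{equation}\label{eq_main}
	\|e^{-tK}\| \leq \cN_\lambda(t), \qquad \forall t \geq 0.
\end{equation}
Every value $\lambda \in (0,\gamma/2]$ is attained by $V(x) = \frac{1}{2}\lambda(\gamma-\lambda)|x|^2$, and for this potential \eqref{eq_main} is an equality at all times.

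If $\lambda < \gamma/2$, then $\lambda \in \Spec K$ and
\begin{equation}\label{eq_two_sided}
	1 \leq e^{\lambda t}\|e^{-tK}\| \leq \min\left\{1+2\lambda t,\ \frac{\gamma}{\gamma-2\lambda}\right\}, \qquad \forall t\geq 0.
\end{equation}
\end{theorem}

Nothing is assumed about the growth or the derivatives of $V$, and the resolvent of $K$ need not be compact. By \eqref{eq_two_sided}, when $\lambda < \gamma/2$ the first time at which $\|e^{-tK}\| \leq 1/e$ lies between $1/\lambda$ and $3/\lambda$, whatever the potential and the dimension. We also identify $\lambda$ through a self-adjoint variational problem; see corollary \ref{cor_gap}.

This leads to the question of what convexity of $V$ implies for the return to equilibrium. For the overdamped operator $-\Delta+\nabla V\cdot\nabla$, the theorem of Lichnerowicz, in the form due to Bakry and \'Emery, says that $\frac{\kappa}{2}|x|^2$ is the slowest potential satisfying $\nabla^2V \geq \kappa$; see \cite[Section 4.8]{BGL}. For $K$, Cao, Lu, and Wang \cite{Cao_Lu_Wang} obtained a rate of order $\sqrt{\kappa}$ for a suitable friction. Their result is revisited in \cite{Eberle_Loerler, Fan_Li_Lu}, always with the loss of a numerical factor in the exponent. We show that the harmonic potential is again the slowest.

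\begin{theorem}\label{thm_convex}
Suppose that $\nabla^2V \geq \kappa > 0$, and let $K_\kappa$ be the operator \eqref{eq_def_K} with the potential $\frac{\kappa}{2}|x|^2$.

If $\gamma \geq 2\sqrt{\kappa}$, then for $\lambda_\kappa = \frac{1}{2}(\gamma-\sqrt{\gamma^2-4\kappa})$ and all $t \geq 0$,
\[
	\|e^{-tK}\| \leq \|e^{-tK_\kappa}\| = \cN_{\lambda_\kappa}(t).
\]

If $\gamma < 2\sqrt{\kappa}$, then for $\omega = \min\{\sqrt{\kappa}, \gamma/\sqrt{3}\}$ and all $t \geq 0$,
\[
	\|e^{-tK}\| \leq \left(\frac{2\omega+\gamma}{2\omega-\gamma}\right)^{1/2}e^{-\gamma t/2}.
\]
Here the exponent is that of $K_\kappa$, and for $\gamma^2 \geq 3\kappa$ the constant is the best one for $K_\kappa$.
\end{theorem}

At the critical friction $\gamma = 2\sqrt{\kappa}$, the sharp bound is therefore
\[
	\|e^{-tK}\| \leq \left(\sqrt{\kappa}\,t+\sqrt{1+\kappa t^2}\right)e^{-\sqrt{\kappa}\,t},
\]
with no upper bound required on $\nabla^2V$. For $\gamma^2 < 3\kappa$, the constant in theorem \ref{thm_convex} equals $2+\sqrt{3}$, and we do not determine the optimal one.

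The same structure governs the whole spectrum to the left of $\gamma/2$. We show in theorem \ref{thm_higher} that the corresponding spectral expansion of $e^{-tK}$ holds with a remainder whose constant is again independent of $V$ and $n$.

As in \cite{Viola}, we approach the norm through the singular value decomposition, but no Mehler formula is available. We use instead the reversal of velocities $J$, for which $Je^{-tK}$ is self-adjoint. An eigenvector of $Je^{-tK}$ gives a solution of the evolution equation whose final value is a multiple of its reflected initial value. After an integration in time, this solution obeys a damped wave equation with memory, and we find a multiplier for which every departure from the quadratic model contributes a term of one sign.

Several ingredients are known. The symmetry $J$ is used in \cite{HHS_symmetries} to show that exponentially small eigenvalues are real. Reality of part of the spectrum and variational principles through Schur complements belong to the theory of $J$-self-adjoint block matrices \cite{LLT, Langer_Strauss}; see also \cite{Batkai_Engel} for decay rates of such matrices and \cite{BFLS} for Schur complements in kinetic theory. The test functions of section \ref{sec_convex} come from \cite{DMS}, and their combination with Bochner's formula from \cite{Cao_Lu_Wang, BFLS}. To our knowledge, the comparison of norms in section \ref{sec_comparison} is new even for matrices.

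The paper is organized as follows. Section \ref{sec_tools} describes the block structure of $K$, the quadratic model, and the Schur complement. Section \ref{sec_comparison} contains the comparison theorem, from which we obtain \eqref{eq_main} and \eqref{eq_two_sided}. In section \ref{sec_convex} we bound the gap from below, and prove theorem \ref{thm_convex} together with the case of equality in theorem \ref{thm_main}. Section \ref{sec_higher} treats the higher eigenvalues.

\section{Velocity reversal, the quadratic model, and the Schur complement}\label{sec_tools}

We first isolate the properties of $K$ on which the comparison depends.

\begin{definition}\label{def_kinetic}
Let $\cH = \cH_+\oplus\cH_-$ be a separable Hilbert space with $\cH_+ \neq \{0\}$. A maximal accretive operator $K$ on $\cH$ is of \emph{kinetic type}, with friction $\gamma > 0$, if it has a core $\cC = \cC_+\oplus\cC_-$, with $\cC_\pm\subset\cH_\pm$, on which
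\begin{equation}\label{eq_block}
	K = \begin{pmatrix} S_+ & T^* \\ -T & S_-\end{pmatrix}
\end{equation}
and the following conditions hold.
\begin{enumerate}[(i)]
\item The operator $S_+:\cC_+\to\cH_+$ is symmetric and nonnegative.
\item The operator $S_-$ is self-adjoint on $\cH_-$, its domain contains $\cC_-$, $S_- \geq \gamma$, and $(S_--z)^{-1}\cC_-\subset\cC_-$ for $z \in [0,\gamma/2]$.
\item The operators $T:\cC_+\to\cC_-$ and $T^*:\cC_-\to\cH_+$ satisfy $\langle T^*q,p\rangle = \langle q,Tp\rangle$.
\end{enumerate}
\end{definition}

Let $J = \pm 1$ on $\cH_\pm$, and write $[f,f'] = \langle Jf,f'\rangle$. By \eqref{eq_block}, $JKJ\subset K^*$. Since both operators are maximal accretive,
\begin{equation}\label{eq_J}
	K^* = JKJ, \qquad (Je^{-tK})^* = Je^{-tK}.
\end{equation}
Furthermore, the real part of $\langle Kf,f\rangle$ is at least $\gamma$ times the squared norm of the component of $f$ in $\cH_-$. That is,
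\begin{equation}\label{eq_dissipation}
	\Re\langle Kf,f\rangle \geq \frac{\gamma}{2}\left(\|f\|^2-[f,f]\right), \qquad f \in \Dom K.
\end{equation}

\begin{example}\label{ex_KFP}
Write \eqref{eq_def_K} as $K = X+\gamma N$, with
\[
	X = v\cdot\nabla_x-\nabla V\cdot\nabla_v, \qquad N = -\Delta_v+v\cdot\nabla_v.
\]
The operator $X$ is antisymmetric in $L^2(\mu)$ and reverses parity in $v$. The operator $N$ is self-adjoint and equals $j$ on the Hermite polynomials of degree $j$ in $v$. We write $\Pi_j$ for the corresponding orthogonal projection.

For every smooth $V$, the closure of $K$ on $C_c^\infty(\R^{2n})$ is maximal accretive. This is \cite[Proposition 5.5]{Helffer_Nier}, after conjugation by $e^{-V/2-|v|^2/4}$ and a dilation in $x$. For $f$ supported over a fixed ball in $x$,
\[
	\|Kf\| \leq C\left(\|(N+1)f\|+\|(N+1)^{1/2}\nabla_xf\|\right).
\]
By truncating Hermite expansions, we see that the polynomials in $v$ with coefficients in $C_c^\infty(\R^n_x)$ form another core.

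Let $\cC$ be the intersection of this core with $\cH$. If $\mu$ is finite, then $K1 = K^*1 = 0$, so $\cH$ reduces $K$. In this case $\cC$ is a core in $\cH$, because the mean of an approximating sequence can be removed with multiples of one fixed test function. Splitting into even and odd functions of $v$, we find that $K$ is of kinetic type with
\[
	S_\pm = \gamma N, \qquad T = -X, \qquad Jf(x,v) = f(x,-v).
\]
\end{example}

\begin{example}\label{ex_quadratic}
For $V = \frac{1}{2}\omega^2|x|^2$ with $\omega > 0$, the span of $\omega x_1$ and $v_1$ is invariant under $K$. These two functions are orthogonal and have the same norm, and in this basis $K$ is given by
\[
	M = \begin{pmatrix} 0 & -\omega \\ \omega & \gamma\end{pmatrix}.
\]
With $\nu^2 = \gamma^2/4-\omega^2$, we have $(\gamma/2-M)^2 = \nu^2$, and so
\[
	e^{\gamma t/2}e^{-tM} = \cosh\nu t+\frac{\sinh\nu t}{\nu}\left(\frac{\gamma}{2}-M\right).
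\]
The symmetric matrix $e^{\gamma t/2}Je^{-tM}$ thus has determinant $-1$ and trace $\gamma\sinh(\nu t)/\nu$, which determines its eigenvalues.

If $\omega^2 = z(\gamma-z)$ with $z \in (0,\gamma/2]$, then $z$ is an eigenvalue of $M$ and $\|e^{-tM}\| = \cN_z(t)$. If $\omega > \gamma/2$, the eigenvalues of $M$ have real part $\gamma/2$ and
\[
	\max_{t\geq 0}e^{\gamma t/2}\|e^{-tM}\| = \left(\frac{2\omega+\gamma}{2\omega-\gamma}\right)^{1/2}.
\]
In both cases $\|e^{-tK}\| \geq \|e^{-tM}\|$.
\end{example}

We record two bounds for $\cN_z$. For $\nu > 0$ we have $\sqrt{A} = (1+z/\nu)\sinh\nu t$, so the triangle inequality gives $\sqrt{1+A} \leq \cosh\nu t+(z/\nu)\sinh\nu t$. Therefore
\begin{equation}\label{eq_N_bounds}
	1 \leq e^{zt}\cN_z(t) \leq 1+z\,\frac{1-e^{-2\nu t}}{\nu} \leq \min\left\{1+2zt,\ \frac{\gamma}{\gamma-2z}\right\}.
\end{equation}
The case $\nu = 0$ follows by continuity. The first inequality is strict when $z,t > 0$.

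The gap is located by the Schur complement of $K-z$. For $z \in [0,\gamma/2]$ and $p \in \cC_+$, let
\begin{equation}\label{eq_def_G}
	G_z(p) = \langle S_+p,p\rangle+\langle(S_--z)^{-1}Tp,Tp\rangle, \qquad G(z) = \inf_{p\in\cC_+,\ \|p\|=1}G_z(p).
\end{equation}

\begin{lemma}\label{lem_Schur}
Let $K$ be of kinetic type. The set of $z \in [0,\gamma/2]$ for which $G(z) \geq z$ is an interval $[0,\Lambda]$. If $\Lambda < \gamma/2$, then $\Lambda \in \Spec K$.
\end{lemma}

\begin{proof}
For $0 \leq z \leq z' \leq \gamma/2$, the inequality $S_- \geq \gamma$ gives
\[
	G_z \leq G_{z'} \leq \frac{\gamma-z}{\gamma-z'}\,G_z.
\]
Hence $G$ is continuous and $(\gamma-z)G(z)$ is nonincreasing. Since $z(\gamma-z)$ increases on $[0,\gamma/2]$ and $G(0) \geq 0$, the first claim follows. If $\Lambda < \gamma/2$, then $G(\Lambda) = \Lambda$.

Suppose that $\Lambda < \gamma/2$ and $\Lambda \notin \Spec K$. Let $R = (S_--\Lambda)^{-1}$, and let $F(\cdot,\cdot)$ be the nonnegative Hermitian form on $\cC_+$ with $F(p,p) = G_\Lambda(p)-\Lambda\|p\|^2$. Take $(p,q) \in \cC$ and write $(K-\Lambda)(p,q) = (a,b)$. Then $q = R(b+Tp)$, from which
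\begin{equation}\label{eq_Schur_identity}
	F(p,p') = \langle a,p'\rangle-\langle b,RTp'\rangle, \qquad \forall p' \in \cC_+.
\end{equation}
Taking $p' = p$ and using $RTp = q-Rb$ together with the boundedness of $(K-\Lambda)^{-1}$, we obtain $F(p,p) \leq C(\|a\|^2+\|b\|^2)$.

Now fix $p' \in \cC_+$. Since $\cC$ is a core, we may let $(a,b)$ tend to $(p',0)$. By \eqref{eq_Schur_identity} and the Cauchy--Schwarz inequality for $F$,
\[
	\|p'\|^4 \leq C\|p'\|^2F(p',p').
\]
This gives $G(\Lambda) \geq \Lambda+1/C$, a contradiction.
\end{proof}

\section{Comparison with the quadratic model}\label{sec_comparison}

We now prove a general statement, which contains \eqref{eq_main} and which also covers the underdamped case of theorem \ref{thm_convex}.

\begin{theorem}\label{thm_comparison}
Let $K$ be of kinetic type with friction $\gamma$, and let $G$ be as in \eqref{eq_def_G}.
\begin{enumerate}[(i)]
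\item\label{it_over} If $z \in [0,\gamma/2]$ and $G(z) \geq z$, then $\|e^{-tK}\| \leq \cN_z(t)$ for all $t \geq 0$.
\item\label{it_under} If $\omega > \gamma/2$ and $\frac{\gamma}{2}G(\frac{\gamma}{2}) \geq \omega^2$, then for all $t \geq 0$,
\[
	\|e^{-tK}\| \leq \left(\frac{2\omega+\gamma}{2\omega-\gamma}\right)^{1/2}e^{-\gamma t/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cN_0 = 1$ and $K$ is accretive, we may assume that $z > 0$ and $t > 0$. In case (\ref{it_under}) we set $z = \gamma/2$. We begin with the case where $\cH$ has finite dimension. Write
\[
	\beta = \gamma-z, \qquad \nu = \frac{\gamma}{2}-z, \qquad \Gamma = S_--z \geq \beta,
\]
and introduce the Hermitian matrices
\[
	F = S_+-z+T^*\Gamma^{-1}T, \qquad E = 1-\beta\Gamma^{-1}.
\]
The hypothesis says that $F \geq 0$. The matrices $E$ and $\Gamma$ commute, and $E \geq 0$.

\emph{A boundary value problem in time.} By \eqref{eq_J}, the matrix $Je^{-t(K-z)}$ is Hermitian. It therefore has an eigenvector $f \neq 0$ with a real eigenvalue $\sigma$ such that
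\[
	|\sigma| = e^{zt}\|e^{-tK}\|.
\]
Both of the claimed bounds exceed $e^{-zt}$, so we may assume that $|\sigma| > 1$. For $s \in [0,t]$, write $e^{-s(K-z)}f = (p(s),q(s))$. Then
\begin{equation}\label{eq_pq}
	\begin{aligned}
	\dot{p}+(S_+-z)p+T^*q &= 0, \qquad & p(t) &= \sigma p(0), \\
	\dot{q}+\Gamma q &= Tp, & q(t) &= -\sigma q(0).
	\end{aligned}
\end{equation}

We call a function $a$ on $[0,t]$ \emph{twisted} if $a(t) = -\sigma a(0)$. For a Hermitian matrix $B \geq 0$ and a continuous function $b$, the equation $\dot{a}+Ba = b$ has exactly one twisted solution, because $\sigma+e^{-tB}$ is invertible. Let $r$ and $y$ be the twisted solutions of
\begin{equation}\label{eq_ry}
	\dot{r}+\beta r = p, \qquad \dot{y}+\Gamma y = Tr.
\end{equation}
Then $\dot{y} = Tr-\Gamma y$ is also twisted. The function $\dot{y}+\beta y$ is thus a twisted solution of $\dot{a}+\Gamma a = Tp$, and by uniqueness
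\[
	q = \dot{y}+\beta y = \beta\Gamma^{-1}Tr+E\dot{y}.
\]
We insert this and $p = \dot{r}+\beta r$ in the first line of \eqref{eq_pq}. Since $\beta-z = 2\nu$, the result is
\begin{equation}\label{eq_wave}
	\ddot{r}+2\nu\dot{r}+S_+\dot{r}+\beta Fr+T^*E\dot{y} = 0.
\end{equation}
Note that $r$ does not vanish identically. Otherwise $p$, $y$, and $q$ would vanish in turn, whereas $f \neq 0$.

\emph{The multiplier.} Let $c \geq 0$ be a constant and let $g$ be a scalar function on $[0,t]$ such that
\begin{equation}\label{eq_g}
	\dot{g} = 2\nu g-c, \qquad g > 0, \qquad \dot{g} \leq 0, \qquad g(0) \leq |\sigma|g(t).
\end{equation}
We will choose them below. Set
\[
	w = g\dot{r}+cr = gp+(c-\beta g)r,
\]
so that $\dot{w} = g(\ddot{r}+2\nu\dot{r})$. We take the real part of the inner product of \eqref{eq_wave} with $gw$ and integrate over $[0,t]$. In the last term we use
\[
	Tw = g(\ddot{y}+\Gamma\dot{y})+c(\dot{y}+\Gamma y),
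\]
which follows from \eqref{eq_ry}. This gives
\begin{equation}\label{eq_identity}
	\frac{1}{2}\left(\|w(t)\|^2-\|w(0)\|^2\right)+I_1+I_2+I_3 = 0,
\end{equation}
where
\begin{align*}
	I_1 &= \int_0^t\left(g^2\langle S_+\dot{r},\dot{r}\rangle+\frac{cg}{2}\frac{d}{ds}\langle S_+r,r\rangle\right)ds, \\
	I_2 &= \beta\int_0^t\left(cg\langle Fr,r\rangle+\frac{g^2}{2}\frac{d}{ds}\langle Fr,r\rangle\right)ds, \\
	I_3 &= \int_0^t\left(g^2\langle E\Gamma\dot{y},\dot{y}\rangle+cg\langle E\dot{y},\dot{y}\rangle+\frac{g^2}{2}\frac{d}{ds}\langle E\dot{y},\dot{y}\rangle+\frac{cg}{2}\frac{d}{ds}\langle E\Gamma y,y\rangle\right)ds.
\end{align*}

Each of these eight terms has a nonnegative integral. This is clear for the four terms without $d/ds$. The others are nonnegative multiples of $\int_0^t g^j\dot{\varphi}\,ds$, where $j \in \{1,2\}$ and $\varphi = \langle Ba,a\rangle$ for some $B \geq 0$ and some twisted $a$. Since $\varphi \geq 0$ and $\varphi(t) = \sigma^2\varphi(0)$, \eqref{eq_g} and $|\sigma| > 1$ give
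\[
	\int_0^t g^j\dot{\varphi}\,ds = \left(\sigma^2g(t)^j-g(0)^j\right)\varphi(0)-\int_0^t jg^{j-1}\dot{g}\,\varphi\,ds \geq 0.
\]
In particular $I_1,I_2,I_3 \geq 0$. Moreover, $I_1 = 0$ forces $S_+\dot{r} \equiv 0$, and $I_3 = 0$ forces $E\dot{y} \equiv 0$. If $c > 0$, then $I_2 = 0$ forces $Fr \equiv 0$.

\emph{Proof of (\ref{it_over}).} Let $\sigma_* = e^{zt}\cN_z(t) > 1$, and suppose that $|\sigma| > \sigma_*$. We take
\[
	g(0) = \sigma_*, \qquad c = \frac{2\beta\sigma_*}{1+\sigma_*},
\]
and let $g$ solve $\dot{g} = 2\nu g-c$. Reading $\sinh(\nu t)/\nu$ as $t$ when $\nu = 0$, we have
\[
	g(t) = e^{2\nu t}\sigma_*-ce^{\nu t}\frac{\sinh\nu t}{\nu}.
\]
We claim that $g(t) = 1$. After multiplication by $e^{-\nu t}(1+\sigma_*)/\sigma_*$, this equation becomes
\[
	e^{\nu t}\sigma_*-\frac{1}{e^{\nu t}\sigma_*} = 2(\beta-\nu)\frac{\sinh\nu t}{\nu}.
\]
The right side is $2\sqrt{A}$, since $\beta-\nu = \gamma/2$. So is the left side, since $e^{\nu t}\sigma_* = \sqrt{1+A}+\sqrt{A}$. This proves the claim. As a solution of an autonomous scalar equation, $g$ is monotone. It therefore decreases from $\sigma_*$ to $1$, and \eqref{eq_g} holds.

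The choice of $c$ means that $c-\beta\sigma_* = \sigma_*(\beta-c)$. By the boundary conditions on $p$ and $r$,
\[
	w(0) = \sigma_*\big(p(0)+(\beta-c)r(0)\big), \qquad w(t) = \sigma\big(p(0)+(\beta-c)r(0)\big).
\]
Since $|\sigma| > \sigma_*$, all four terms in \eqref{eq_identity} are nonnegative, so they all vanish. Thus $w(0) = 0$, and \eqref{eq_wave} reduces to $\dot{w} = 0$. Hence $g\dot{r}+cr \equiv 0$, so that $\|r\|$ is nonincreasing. As $\|r(t)\| = |\sigma|\|r(0)\|$, we get $r \equiv 0$, which was excluded. Therefore $|\sigma| \leq \sigma_*$.

\emph{Proof of (\ref{it_under}).} Here $\nu = 0$, $\beta = \gamma/2$, and $\beta F \geq \omega^2-\beta^2$. We take $g = 1$ and $c = 0$. Writing $p_0 = p(0)$ and $r_0 = r(0)$, we have
\[
	w(0) = p_0-\beta r_0, \qquad w(t) = \sigma(p_0+\beta r_0), \qquad 2I_2 \geq (\sigma^2-1)(\omega^2-\beta^2)\|r_0\|^2.
\]
Since $2\omega|\langle p_0,r_0\rangle| \leq \|p_0\|^2+\omega^2\|r_0\|^2$, identity \eqref{eq_identity} gives
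\[
	\left(\sigma^2-1-\frac{\beta}{\omega}(\sigma^2+1)\right)\left(\|p_0\|^2+\omega^2\|r_0\|^2\right)+2I_1+2I_3 \leq 0.
\]
If $\sigma^2 > (\omega+\beta)/(\omega-\beta)$, the first factor is positive, so $p_0 = r_0 = 0$ and $I_1 = I_3 = 0$. Then \eqref{eq_wave} reads $\ddot{r}+\beta Fr = 0$ with zero Cauchy data, and again $r \equiv 0$. This contradiction proves (\ref{it_under}).

\emph{Passage to infinite dimension.} Let $(p_j,q_j)_{j\geq 1}$ be a sequence in $\cC$ which is dense in $\Dom K$ for the graph norm. Let $\mathcal{E}_k$ be the span of $p_1,\dots,p_k$, and let $\mathcal{O}_k\subset\cC_-$ be the span of $q_1,\dots,q_k$ and $(S_--z)^{-1}T\mathcal{E}_k$. Let $P_k$ be the orthogonal projection onto $\mathcal{E}_k\oplus\mathcal{O}_k$, and set $K_k = P_kKP_k$.

On the range of $P_k$, the matrix $K_k$ has the form \eqref{eq_block}, with diagonal blocks bounded below by $0$ and $\gamma$. For $p \in \mathcal{E}_k$, the vector $q = (S_--z)^{-1}Tp$ lies in $\mathcal{O}_k$ and solves $P_k(S_--z)q = P_kTp$. The form $G_z$ of $K_k$ is therefore the restriction to $\mathcal{E}_k$ of the form $G_z$ of $K$. Hence $e^{-tK_k}P_k$ satisfies the bound in (\ref{it_over}) or (\ref{it_under}).

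Finally, the $K_k$ are bounded and accretive, and $K_kf \to Kf$ for $f$ in the core $\bigcup_k\Ran P_k$. By the Trotter--Kato theorem \cite[Theorem III.4.8]{Engel_Nagel}, $e^{-tK_k}P_k$ converges strongly to $e^{-tK}$, and the bound passes to the limit.
\end{proof}

\begin{corollary}\label{cor_gap}
Let $K$ be of kinetic type, and let $\lambda$ be as in \eqref{eq_def_gap}. Then
\[
	\lambda = \max\{z \in [0,\gamma/2] \::\: G(z) \geq z\},
\]
and \eqref{eq_main} holds. If $\lambda < \gamma/2$, then $\lambda \in \Spec K$ and \eqref{eq_two_sided} holds.
\end{corollary}

\begin{proof}
Let $\Lambda$ be as in lemma \ref{lem_Schur}. By theorem \ref{thm_comparison} and \eqref{eq_N_bounds},
\[
	\|e^{-tK}\| \leq \cN_\Lambda(t) \leq (1+2\Lambda t)e^{-\Lambda t},
\]
so $K$ has no spectrum with real part less than $\Lambda$. If $\Lambda < \gamma/2$, then $\Lambda \in \Spec K$ by the lemma. Thus $\lambda = \Lambda$ in all cases. The lower bound in \eqref{eq_two_sided} follows from the inclusion $e^{-t\Spec K}\subset\Spec e^{-tK}$, and the upper bound from \eqref{eq_N_bounds}.
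\end{proof}

In view of example \ref{ex_KFP}, this proves theorem \ref{thm_main} except for the case of equality, which we obtain in the next section.

\begin{remark}
The bound may be compared with two known facts. First, as $t \to 0$,
\[
	\cN_\lambda(t) = 1-\frac{\gamma\lambda(\gamma-\lambda)}{12}t^3+O(t^4),
\]
which is the cubic initial decay found for the quadratic model in \cite{Gadat_Miclo}. Second, every maximal accretive operator satisfies Wei's bound $\|e^{-tK}\| \leq e^{\pi/2-\Psi t}$, where $\Psi^{-1}$ is the supremum of the norm of the resolvent on the imaginary axis; see \cite{Wei, HSV}. In general $\Psi$ may be much smaller than the spectral gap. Corollary \ref{cor_gap} requires only the position of the spectrum.
\end{remark}

\begin{remark}
Definition \ref{def_kinetic} is not limited to \eqref{eq_def_K}. For instance, if $V$ is bounded below, the flow of $X$ is complete and $X$ is essentially skew-adjoint on $\cC$. The linear relaxation operator $X+\gamma(1-\Pi_0)$, associated with randomized Hamiltonian Monte Carlo, is then of kinetic type, and corollary \ref{cor_gap} applies to it.
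\end{remark}

\section{Convex potentials}\label{sec_convex}

\subsection{The spectral gap and the Poincar\'e constant}

We return to the operator \eqref{eq_def_K} and the notation of example \ref{ex_KFP}. Let $\cH_0 = \Pi_0\cH$ be the subspace of functions of $x$ alone. The operator
\[
	H = -\Delta_x+\nabla V\cdot\nabla_x
\]
is essentially self-adjoint on $C_c^\infty(\R^n)$ in $L^2(e^{-V}dx)$; see \cite[Section 3.2]{BGL}. Let $m \geq 0$ be the bottom of its spectrum in $\cH_0$, which is the best constant in the Poincar\'e inequality $m\|\phi\|^2 \leq \|\nabla\phi\|^2$ for $\phi \in C_c^\infty(\R^n)\cap\cH_0$. We recall Bochner's formula
\begin{equation}\label{eq_Bochner}
	\|H\phi\|^2 = \sum_{i,j}\|\partial_i\partial_j\phi\|^2+\langle(\nabla^2V)\nabla\phi,\nabla\phi\rangle, \qquad \phi \in C_c^\infty(\R^n),
\end{equation}
and its consequence that $m \geq \kappa$ whenever $\nabla^2V \geq \kappa$; see \cite[Section 4.8]{BGL}.

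\begin{lemma}\label{lem_Bochner}
Suppose that $m > 0$ and that $\nabla^2V \geq \kappa$ for some $\kappa \in \R$. Let $a > 0$ and $b \geq 2$ satisfy
\[
	\frac{1}{a}+\frac{2(m-\kappa)}{b} \leq m.
\]
Then, for all $p \in \cC_+$,
\[
	\|\Pi_0p\|^2 \leq a\|\Pi_1Xp\|^2+b\|\Pi_2p\|^2.
\]
\end{lemma}

\begin{proof}
For $\phi \in C_c^\infty(\R^n)$, we have $X\phi = v\cdot\nabla\phi$ and
\[
	X^2\phi = -H\phi+Z, \qquad Z = \sum_{i,j}(v_iv_j-\delta_{ij})\partial_i\partial_j\phi.
\]
Here $X\phi \in \Ran\Pi_1$ and $Z \in \Ran\Pi_2$, so antisymmetry of $X$ gives
\[
	\langle\Pi_0p,H\phi\rangle = \langle\Pi_1Xp,X\phi\rangle+\langle\Pi_2p,Z\rangle.
\]
We have $\|X\phi\| = \|\nabla\phi\|$ and, by \eqref{eq_Bochner},
\[
	\|Z\|^2 = 2\sum_{i,j}\|\partial_i\partial_j\phi\|^2 \leq 2\|H\phi\|^2-2\kappa\|\nabla\phi\|^2.
\]
Suppose that $\|H\phi\| = 1$, and let $Y = \|\nabla\phi\|^2$. Then $Y \in [0,1/m]$ by the spectral theorem, and
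\[
	|\langle\Pi_0p,H\phi\rangle|^2 \leq \left(a\|\Pi_1Xp\|^2+b\|\Pi_2p\|^2\right)\left(\frac{Y}{a}+\frac{2(1-\kappa Y)}{b}\right).
\]
The last factor is affine in $Y$. By hypothesis it is at most $1$ at $Y = 0$ and at $Y = 1/m$, hence on the whole interval. The lemma follows because $m > 0$ implies that $H(C_c^\infty(\R^n))$ is dense in $\cH_0$.
\end{proof}

\begin{proposition}\label{prop_gap}
For every potential, $\lambda(\gamma-\lambda) \leq m$. If $m > 0$ and $\nabla^2V \geq \kappa$ for some $\kappa \in \R$, then $\lambda \geq z$ for every $z \in (0,\gamma/2]$ such that
\begin{equation}\label{eq_gap_condition}
	z(\gamma-z)+\frac{2z}{2\gamma-z}(m-\kappa) \leq m.
\end{equation}
\end{proposition}

\begin{proof}
If $\phi \in \cC_+$ depends only on $x$, then $G_\lambda(\phi) = \|\nabla\phi\|^2/(\gamma-\lambda)$. The first claim thus follows from corollary \ref{cor_gap}.

For the second, we apply lemma \ref{lem_Bochner} with $a^{-1} = z(\gamma-z)$ and $b = (2\gamma-z)/z \geq 3$. For $p \in \cC_+$, we obtain
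\[
	G_z(p)-z\|p\|^2 \geq \frac{\|\Pi_1Xp\|^2}{\gamma-z}+(2\gamma-z)\|\Pi_2p\|^2-z\|\Pi_0p\|^2 \geq 0,
\]
and we conclude by corollary \ref{cor_gap}.
\end{proof}

\subsection{The extremal potential}

We can now prove theorem \ref{thm_convex}. Let $\nabla^2V \geq \kappa > 0$, so that $m \geq \kappa$.

Suppose first that $\gamma \geq 2\sqrt{\kappa}$. Then $z = \lambda_\kappa$ satisfies $z \leq \gamma/2$ and $z(\gamma-z) = \kappa$. Since $2z/(2\gamma-z) \leq 2/3$, condition \eqref{eq_gap_condition} holds. Hence $\lambda \geq \lambda_\kappa$ and $G(\lambda_\kappa) \geq \lambda_\kappa$, and theorem \ref{thm_comparison} gives
\[
	\|e^{-tK}\| \leq \cN_{\lambda_\kappa}(t).
\]
This applies in particular to $K_\kappa$. For that operator, example \ref{ex_quadratic} gives the opposite inequality and shows that $\lambda_\kappa$ is an eigenvalue. The truncated gap of $K_\kappa$ is therefore $\lambda_\kappa$, and its norm is $\cN_{\lambda_\kappa}(t)$. This also completes the proof of theorem \ref{thm_main}.

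Suppose next that $\gamma < 2\sqrt{\kappa}$, and let $\omega^2 = \min\{\kappa,\gamma^2/3\} > \gamma^2/4$. Lemma \ref{lem_Bochner} applies with $a = \omega^{-2}$ and $b = 2$. For $p \in \cC_+$, it gives
\begin{align*}
	\omega^2\|p\|^2 &\leq \|\Pi_1Xp\|^2+3\omega^2\|(1-\Pi_0)p\|^2 \\
	&\leq \|\Pi_1Xp\|^2+\frac{\gamma^2}{2}\langle Np,p\rangle \leq \frac{\gamma}{2}G_{\gamma/2}(p),
\end{align*}
where we used that $N \geq 2(1-\Pi_0)$ on even functions. The bound now follows from part (\ref{it_under}) of theorem \ref{thm_comparison}, and the statements about optimality from example \ref{ex_quadratic}. This proves theorem \ref{thm_convex}.

\begin{remark}
When $\gamma > 2\sqrt{\kappa}$, the estimate on the gap is rigid. If $m > \kappa$, then \eqref{eq_gap_condition} is strict at $z = \lambda_\kappa$, so $\lambda > \lambda_\kappa$. If $m = \kappa$, the first part of proposition \ref{prop_gap} gives $\lambda = \lambda_\kappa$. By \cite{Cheng_Zhou}, the second case occurs exactly when $V(x) = \frac{\kappa}{2}x_1^2+\tilde{V}(x_2,\dots,x_n)$ after a rigid motion.
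\end{remark}

\begin{remark}
Let $V$ be merely convex, with $m > 0$. For $\gamma = 2\sqrt{m/3}$, condition \eqref{eq_gap_condition} holds with $\kappa = 0$ and $z = \gamma/2$. Therefore
\[
	\|e^{-tK}\| \leq \left(1+2\sqrt{m/3}\,t\right)e^{-\sqrt{m/3}\,t}.
\]
For comparison, $\lambda^2 \leq \lambda(\gamma-\lambda) \leq m$ for every friction and every potential.
\end{remark}

\section{Extensions to higher eigenvalues}\label{sec_higher}

A potential with several deep wells produces several small eigenvalues, and one then wants to expand $e^{-tK}$ along the corresponding modes, as in \cite{HHS_return}. Such an expansion holds for every operator of kinetic type, with explicit constants. The first assertion below is of the kind found in \cite{LLT, Langer_Strauss}; we include its short proof.

\begin{theorem}\label{thm_higher}
Let $K$ be of kinetic type with friction $\gamma$. Then the spectrum of $K$ in $\{\Re\zeta < \gamma/2\}$ is real.

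Let $z \in (0,\gamma/2)\setminus\Spec K$, let $P$ be the Riesz projection for $\Spec K\cap[0,z)$, and let $C_z = \gamma/(\gamma-2z)$. Then
\begin{equation}\label{eq_equivalent}
	[f,f] \leq \|f\|^2 \leq C_z[f,f], \qquad \forall f \in \Ran P,
\end{equation}
and $K$ is self-adjoint on $\Ran P$ for the inner product $[\cdot,\cdot]$. Furthermore, $\|P\| \leq C_z$ and
\begin{equation}\label{eq_remainder}
	\|e^{-tK}-e^{-tK}P\| \leq C_ze^{-zt}, \qquad \forall t \geq 0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\zeta = a+ib$ with $a < \gamma/2$ and $b \neq 0$, and let $f \in \Dom K$. Since $[Kf,f]$ is real,
\[
	|b|\,|[f,f]| \leq \|(K-\zeta)f\|\|f\|.
\]
By \eqref{eq_dissipation},
\[
	\left(\frac{\gamma}{2}-a\right)\|f\|^2 \leq \Re\langle(K-\zeta)f,f\rangle+\frac{\gamma}{2}[f,f].
\]
Together these bound $K-\zeta$ from below, and by \eqref{eq_J} the adjoint satisfies the same bound. Hence $\zeta \notin \Spec K$ and
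\begin{equation}\label{eq_resolvent}
	\|(K-\zeta)^{-1}\| \leq \frac{1+\gamma/(2|b|)}{\gamma/2-a}.
\end{equation}
The projection $P$ is thus well defined, and $P^* = JPJ$ by \eqref{eq_J}. We will use twice that, by \eqref{eq_dissipation}, a solution of $\dot{u} = -Ku$ in $\Dom K$ satisfies
\begin{equation}\label{eq_energy}
	\frac{d}{ds}\left(e^{\gamma s}\|u(s)\|^2\right) \leq \gamma e^{\gamma s}[u(s),u(s)].
\end{equation}

On $\Ran P$, the operator $K$ is bounded, symmetric for $[\cdot,\cdot]$, and has its spectrum in $[0,z)$. For $f \in \Ran P$, we may therefore integrate \eqref{eq_energy} over $(-\infty,0]$ with $u(s) = e^{-sK}f$. This gives
\[
	\|f\|^2 \leq \gamma\int_{-\infty}^0e^{\gamma s}[e^{-2sK}f,f]\,ds = \gamma[(\gamma-2K)^{-1}f,f].
\]
Consequently $\langle f,f'\rangle_* = [(\gamma-2K)^{-1}f,f']$ is an inner product on $\Ran P$, equivalent to the original one, for which $K$ is self-adjoint. By the spectral theorem,
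\[
	[f,f] = \langle(\gamma-2K)f,f\rangle_* \geq (\gamma-2z)\langle f,f\rangle_* \geq C_z^{-1}\|f\|^2.
\]
This proves \eqref{eq_equivalent} and the self-adjointness of $K$ for $[\cdot,\cdot]$. For any $f \in \cH$, it follows that
\[
	\|Pf\|^2 \leq C_z[Pf,Pf] = C_z[Pf,f] \leq C_z\|Pf\|\|f\|,
\]
so $\|P\| \leq C_z$. Also $\|1-P\| \leq C_z$, since complementary nontrivial projections on a Hilbert space have equal norms.

On $\Ran(1-P)$, the resolvent of $K$ is holomorphic near $\{\Re\zeta \leq z\}$. It is bounded on this half-plane, by \eqref{eq_resolvent}, accretivity, and compactness. Let $f \in \Dom K$ be a unit vector and set $u(s) = e^{-sK}(1-P)f$. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{Engel_Nagel} shows that
\[
	B = \sup_{s\geq 0}e^{zs}\|u(s)\|
\]
is finite. By \eqref{eq_J} and $P^* = JPJ$,
\[
	[u(s),u(s)] = [u(2s),f] \leq Be^{-2zs}.
\]
We integrate \eqref{eq_energy} over $[0,t]$. With $\vartheta = e^{-(\gamma-2z)t} \in (0,1]$, we obtain
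\[
	e^{2zt}\|u(t)\|^2 \leq \vartheta\|u(0)\|^2+(1-\vartheta)C_zB \leq \max\{C_z^2,C_zB\}.
\]
Taking the supremum in $t$ gives $B \leq C_z$, and \eqref{eq_remainder} follows by density.
\end{proof}

The singular values of the semigroup are therefore determined by the eigenvalues up to an explicit factor. We write $s_k$ for the distance from an operator to the operators of rank less than $k$.

\begin{corollary}\label{cor_singular}
Let $K$ be of kinetic type, and suppose that its real spectrum begins with isolated eigenvalues $\lambda_1 \leq \dots \leq \lambda_k < \gamma/2$ of finite multiplicity, repeated accordingly. Then, for all $t \geq 0$,
\[
	\frac{\gamma-2\lambda_k}{\gamma} \leq e^{\lambda_kt}s_k(e^{-tK}) \leq \frac{\gamma}{\gamma-2\lambda_k}.
\]
\end{corollary}

\begin{proof}
If $\lambda_k = 0$, the upper bound holds by accretivity. Otherwise, for $z$ slightly below $\lambda_k$ the projection $P$ has rank less than $k$, and we let $z \to \lambda_k$ in \eqref{eq_remainder}.

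For $z$ slightly above $\lambda_k$, the rank of $P$ is at least $k$, and every $f \in \Ran P$ satisfies
\[
	\|e^{-tK}f\|\|f\| \geq [e^{-tK}f,f] \geq e^{-\lambda_kt}[f,f] \geq C_z^{-1}e^{-\lambda_kt}\|f\|^2.
\]
Letting $z \to \lambda_k$ gives the lower bound.
\end{proof}

\begin{remark}
The threshold $\gamma/2$ cannot be raised in theorem \ref{thm_higher}: in example \ref{ex_quadratic}, there is a Jordan block at $\gamma/2$ when $\omega = \gamma/2$, and there are non-real eigenvalues with this real part when $\omega > \gamma/2$. For the same example with $\omega < \gamma/2$, letting $z$ increase to $\lambda$ shows that $C_z$ in \eqref{eq_remainder} cannot be replaced by a smaller continuous function of $z$.

The independence of the dimension is also special to the structure \eqref{eq_block}. For the non-self-adjoint harmonic oscillator $Q_\theta = -e^{-i\theta}\frac{d^2}{dx^2}+e^{i\theta}x^2$, whose lowest eigenvalue is $1$, the formula of \cite{Viola} gives $e^{t}\|e^{-tQ_\theta}\| \to (\cos\theta)^{-1/2}$ as $t \to \infty$. For a sum of $n$ copies the corresponding constant is $(\cos\theta)^{-n/2}$. For the Kramers--Fokker--Planck operator with $\lambda < \gamma/2$, no potential in any dimension produces a constant larger than $\gamma/(\gamma-2\lambda)$.
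\end{remark}

\end{document}
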